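\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\HF}{\mathrm{H}\mathbb{F}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Chains of adjoints for equivariant spectra]{On chains of adjoints for equivariant spectra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Kriz and Somberg that, over the trivial universe, restriction to a subgroup of a finite group lies in a chain of $6$ adjoint functors. The proof rests on an explicit formula for the left adjoint of induction. It gives a seventh adjoint for the trivial subgroup of any finite group, abelian or not. We also recover their chains for smash products, change of universe, inflation and geometric fixed points, together with examples where the chains stop.
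\end{abstract}

\maketitle

\section{Introduction}

A compact Lie group $G$ and a $G$-universe $\U$ determine a derived category of $G$-spectra \cite{lms}. Changing the group or the universe gives functors between these categories, and many basic constructions of the subject are their adjoints. For instance, restriction $\res$ to a closed subgroup $H$ has induction $G\ltimes_H?$ on its left and coinduction $F_H[G,?)$ on its right. One may ask how far such a chain of adjoints continues.

\vspace{3mm}
Balmer, Dell'Ambrogio and Sanders \cite{bds} studied this question for tensor triangulated categories whose compact objects are dualizable. There the chain through a coproduct-preserving tensor functor has $3$, $5$ or infinitely many terms. Incomplete universes fall outside their hypotheses, and Hu, Kriz and Somberg \cite{hks} discovered that other lengths then occur. The following is their principal example, slightly strengthened.

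\begin{theorem}\label{tmain}
Let $G$ be finite, let $H\subseteq G$, and let $\U=\R^\infty$ be the trivial universe. There is a chain of $6$ adjoints
\[
Q'\dashv Q\dashv G\ltimes_H?\dashv \res\dashv F_H[G,?)\dashv \Xi .
\]
If $H=\{e\}$, then $Q'$ has a left adjoint, giving a chain of $7$. If $G=\Z/p^k$ and $H$ has prime index $p$, the maximal chain has exactly $7$ terms for $k=1$ and exactly $6$ terms for $k\geq 2$.
\end{theorem}

In \cite{hks}, the seventh adjoint is obtained for abelian $G$, and the exact lengths for $\Z/2$ and $\Z/4$. The proof there studies the cofiber of the map from induction to coinduction. It decomposes this cofiber by normalizers and Weyl groups, inducts on the group, and uses a lemma on bar constructions over finite categories. The seventh adjoint takes a separate argument.

\vspace{3mm}
We instead write $Q$ down: {\em it collapses the points whose stabilizer is not contained in $H$.} That this is left adjoint to induction comes down to a bijection of finite sets. By Mayer--Vietoris, each fixed point spectrum of $QY$ is built in finitely many steps from those of $Y$. The sixth and the seventh adjoint both follow at once.

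Special cases of $Q$ are known. The formula $QY=Y/Y^G$ for $G=\Z/2$, $H=\{e\}$ is in \cite{hks}. For $H=\{e\}$ in general, $Q$ is a stable version of L\"uck's splitting functor for modules over the orbit category \cite[\S 9]{luck}. It is also closely related to the left adjoint of extension by zero studied by Bai and Haine \cite{bh}.

\vspace{3mm}
We also treat the other situations considered in \cite{hks}. Let $N$ be a closed normal subgroup of $G$ and put $J=G/N$. Let $\tE$ be a based $G$-CW complex with $\tE^K=S^0$ for $K\supseteq N$ and $\tE^K\simeq *$ otherwise. For $f_\sharp\dashv f^*\dashv f_*$ with $f^*$ symmetric monoidal, the {\em left} and {\em right projection formulas} say, respectively, that the canonical maps
\[
f_\sharp(f^*x\wedge y)\to x\wedge f_\sharp y,\qquad x\wedge f_*y\to f_*(f^*x\wedge y)
\]
are equivalences.

\begin{theorem}\label{trest}
Let $G$ be a compact Lie group and $\U$ any $G$-universe. The following chains exist, and none of them can in general be extended at either end.
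\begin{enumerate}[label=\textup{(\Alph*)}]
\item {\bf Restriction.} $G\ltimes_H?\dashv\res\dashv F_H[G,?)\dashv\Xi$. The left projection formula holds, and the right one can fail.

\item {\bf Smashing with a finite spectrum.} For compact $X$, we have $X\wedge?\dashv F(X,?)\dashv R(X,?)$. If $G$ is finite and $\U=\R^\infty$, there are two more adjoints on the left, and three if $G=\Z/p$.

\item {\bf Change of universe.} For an isometry $i$ of universes, we have $i_\sharp\dashv i^*\dashv i_*$. The right projection formula can fail.

\item {\bf Inflation.} If $\U=\U^N$, then
\[
?/N\dashv \infl\dashv (?)^N\dashv \tE\wedge\infl(?)\dashv F(\tE,?)^N,
\]
and both projection formulas hold. In general, with $i:\U^N\subseteq\U$, we have $\infl\dashv(?)^N\dashv i_*(\tE\wedge\infl(?))$. The right projection formula holds if $\U^N$ is a complete $J$-universe, but can fail otherwise.

\item {\bf Geometric fixed points.} For $\Phi^N=(\tE\wedge ?)^N$, we have $\Phi^N\dashv\tE\wedge\infl(?)\dashv F(\tE,?)^N$. The right projection formula holds.
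\end{enumerate}
\end{theorem}

This departs from \cite{hks} at one point. The right projection formula for inflation is asserted there for all universes, and Subsection \ref{ssinf} gives a counterexample. For a complete universe, the chains in (A) and (B) are infinite by the classical Wirthm\"uller isomorphism and duality of orbits \cite{lms}. No result of \cite{hks} is used below.

\section{The main results}

We work in the presentable stable $\infty$-categories underlying the derived categories. All functors are exact, $\map$ denotes the mapping spectrum, and $\Sigma^\infty$ is usually omitted. A non-equivariant spectrum is regarded as a $G$-spectrum by inflation. We use the following foundations \cite{lms,mm}.

\begin{enumerate}[label=(\roman*)]
\item The orbits $G/K_+$ are compact generators. So the functors $Y^K=\map(G/K_+,Y)$ preserve products and coproducts, and jointly detect equivalences. A transformation of colimit-preserving functors is an equivalence if it is one on orbits.

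\item The functors $\wedge$, $\res$, $G\ltimes_H?$, $i_\sharp$, $\infl$ and (for $\U=\U^N$) the left adjoint $?/N$ of $\infl$ preserve colimits and commute with $\Sigma^\infty$. Restriction satisfies the left projection formula.

\item For based $G$-CW complexes $A,B$ with $A$ finite,
\[
[\Sigma^\infty A,\Sigma^\infty B]_G=\colim_{V\subset\U}\,[S^V\wedge A,S^V\wedge B]_G .
\]
In particular, $(\Sigma^\infty B)^N=\Sigma^\infty(B^N)$ when $\U=\U^N$, and $(\Sigma^\infty B)^K=\Sigma^\infty(B^K)$ for all $K$ when $\U=\R^\infty$.
\end{enumerate}
Also, compact smooth $G$-manifolds are finite $G$-CW complexes \cite{illman}.

\vspace{3mm}
We need two standard formal lemmas. The first goes back to Neeman \cite{neeman}; in \cite{hks} it is used in its triangulated form.

\begin{lemma}\label{ladj}
Let $\Lambda$ be a colimit-preserving functor between categories of equivariant spectra. It has a left adjoint if and only if it preserves products. It has a right adjoint $\Lambda^r$, and $\Lambda^r$ has a right adjoint if and only if $\Lambda$ takes orbits (equivalently, compact objects) to compact objects.
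\end{lemma}

\begin{proof}
By the adjoint functor theorem \cite[5.5.2.9]{htt}, an exact accessible functor has a left (right) adjoint exactly when it preserves products (coproducts). Now use $(\Lambda^rZ)^K=\map(\Lambda(G/K_+),Z)$.
\end{proof}

Products and coproducts are those of the homotopy category. Hence our chains have the same lengths when computed in the triangulated categories.

For colimit-preserving $\Lambda$, let $\ell(\Lambda)\leq\infty$ be its number of successive left adjoints.

\begin{lemma}\label{lthick}
The condition $\ell\geq n$ is preserved by composition, finite sums, retracts, fibers and cofibers of functors.
\end{lemma}

\begin{proof}
Composition is clear. The other operations preserve the class of product-preserving functors. On that class, passage to the left adjoint $\Lambda^l$ is exact and contravariant, because $\map(\Lambda^lY,X)=\map(Y,\Lambda X)$. Induct on $n$.
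\end{proof}

\subsection{Restriction}\label{ssres}
For any $G$ and $\U$, an orbit restricts to a compact $H$-manifold, so $\Xi$ exists by Lemma \ref{ladj}. Write $I=G\ltimes_H?$ and $C=F_H[G,?)$.

Now let $G$ be finite and $\U=\R^\infty$. Then $G$-spectra are presheaves of spectra on the orbit category. Thus colimit-preserving functors out of $G$-spectra, and transformations between them, are obtained by unique extension from the orbit category \cite[5.1.5.6]{htt}, \cite[1.4.4.5]{ha}. For orbits $T,T'$ we have $\map(T_+,T'_+)=\Sigma^\infty\Hom_G(T,T')_+$.

For a $G$-orbit $T$, consider the $H$-set
\[
T^\circ=\{t\in T\mid G_t\subseteq H\}.
\]
A $G$-map can only enlarge stabilizers. So $T^\circ_+$, viewed as the quotient of $T_+$ by $(T\smallsetminus T^\circ)_+$, is a functor of $T$. Let $Q$ be the colimit-preserving functor from $G$-spectra to $H$-spectra with $Q(T_+)=T^\circ_+$.

\begin{proposition}\label{pQ}
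The functor $Q$ is left adjoint to $I$.
\end{proposition}

\begin{proof}
An $H$-orbit $P$ is a subset of $(G\times_HP)^\circ$. Collapsing its complement is natural in $P$, and so defines $\epsilon:QI\to\mathrm{id}$. We claim that
\[
\theta:\map(Y,IX)\to\map(QY,QIX)\xrightarrow{\ \epsilon\ }\map(QY,X)
\]
is an equivalence. Both sides turn colimits in $Y$ into limits, so we may take $Y=T_+$ for a $G$-orbit $T$. Then $Y$ and $QY$ are compact, so we may also take $X=P_+$ for an $H$-orbit $P$. The map becomes
\[
\theta:\Sigma^\infty\Hom_G(T,G\times_HP)_+\to\prod_{O}\Sigma^\infty\Hom_H(O,P)_+,
\]
where $O$ runs over the $H$-orbits in $T^\circ$. Both sides are finite wedges of copies of the sphere spectrum $S$, so it suffices to see that $\theta$ matches their bases in $\pi_0$.

For $u:T\to G\times_HP$, the set $O=u^{-1}(P)$ is the fiber of $T\to G/H$ over $eH$, hence a single $H$-orbit in $T^\circ$. The map $\theta(u)$ is $u|_O$ on $O$ and zero on the other orbits. Conversely, for any $H$-orbit $O\subseteq T^\circ$ we have $T=G\times_HO$, so each $H$-map $O\to P$ arises from exactly one $u$.
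\end{proof}

Let $\A$ be a set of subgroups of $G$ closed under passage to larger subgroups. Then $T^{\A}=\{t\in T\mid G_t\in\A\}$ is a functor of the orbit $T$. It extends to a colimit-preserving functor $Y\mapsto Y^{\A}$ from $G$-spectra to spectra.

\begin{lemma}\label{lmv}
The functors $(?)^K$ and $(?)^{\A}$ have $\ell\geq2$.
\end{lemma}

\begin{proof}
The left adjoint of $(?)^K$ is $Z\mapsto G/K_+\wedge Z$. It preserves products, since its $L$-fixed points $(G/K)^L_+\wedge Z$ are a finite wedge of copies of $Z$.

For $(?)^{\A}$, induct on $|\A|$, starting from $Y^\emptyset=0$. Choose a minimal $K\in\A$. The sets $\A'=\A\smallsetminus\{K\}$ and $\A''=\{L\mid L\supsetneq K\}$ are closed upwards and smaller than $\A$. On orbits, $T^{\A}=T^{\A'}\cup T^K$ and $T^{\A'}\cap T^K=T^{\A''}$. This gives a natural cofibration sequence
\[
Y^{\A''}\to Y^{\A'}\vee Y^K\to Y^{\A},
\]
and Lemma \ref{lthick} applies.
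\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
For $M\subseteq H$, let $\A_M=\{K\mid M\subseteq K\nsubseteq H\}$. Since $(T^\circ)^M=T^M\smallsetminus T^{\A_M}$, there is a natural cofibration sequence
\[
Y^{\A_M}\to Y^M\to (QY)^M .
\]
By Lemmas \ref{lthick} and \ref{lmv}, each functor $Y\mapsto(QY)^M$ has $\ell\geq2$. In particular they all preserve products. Hence so does $Q$, and $Q'$ exists. If $H=\{e\}$, then $Q$ is itself one of these functors, so $\ell(Q)\geq2$. This proves the existence statements.

\vspace{2mm}
Now let $G=\Z/p^k$, with $H$ of index $p$. Then $T\smallsetminus T^\circ=T^G$, so we have a cofibration sequence
\[
DY\to\res Y\to QY,
\]
where $DY$ is $Y^G$ inflated to $H$. As $\ell(\res)=\ell(Q)+2$, Lemma \ref{lthick} gives $\ell(Q)\leq\ell(D)$. The left adjoint $D^l$ is $?/H$ followed by inflation to $G$. If $k\geq2$, it does not preserve products, by Lemma \ref{lorb} of the Appendix, so $\ell(Q)=1$. If $k=1$, the left adjoint of $D^l$ is $?/G$, and the same lemma gives $\ell(Q)=2$.

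It remains to show that $\Xi$ has no right adjoint. By Lemma \ref{ladj}, it suffices to show that $CS$ is not compact. Put $J=G/H$. The colimit-preserving functor $Y\mapsto(Y^H/Y^G)_{hJ}$ takes orbits to finite spectra, because $J$ acts freely on $T^H\smallsetminus T^G$. So it takes compact objects to finite spectra. But $(CS)^G=S$ and $(CS)^H=F(J_+,S)\simeq J_+\wedge S$. Its value on $CS$ is therefore the cofiber of a map $\Sigma^\infty BJ_+\to S$, which has homology in infinitely many degrees.
\end{proof}

Two counterexamples finish Case (A). For $G=\Z/2$, $H=\{e\}$ and $\U=\R^\infty$, we have $(G_+\wedge CS)^G=0$, whereas $(C\res G_+)^G=S\vee S$. So the right projection formula fails.

Next take $G=\Z/4$, $H=\Z/2$ and the universe $\W$ of the Appendix. By Lemma \ref{lfree}, $G/H_+\wedge?=I\circ\res$ does not preserve products. Since $\res$ does, $I$ has no left adjoint.

\subsection{Smashing with a finite spectrum}
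A product of orbits is a compact manifold. So for compact $X$ the functor $X\wedge?$ preserves compact objects, and $R(X,?)$ exists by Lemma \ref{ladj}. We have just seen that $X\wedge?$ need not have a left adjoint.

Let $G$ be finite and $\U=\R^\infty$. By Lemma \ref{lthick}, the $X$ with $\ell(X\wedge?)\geq n$ form a thick subcategory, so it is enough to consider orbits. We have $\ell(G/H_+\wedge?)=\ell(I\circ\res)\geq\ell(I)$. By Theorem \ref{tmain}, this is at least $2$, and at least $3$ for $H=\{e\}$. It is infinite for $H=G$. This gives both assertions of Case (B).

For sharpness, let $G=\Z/p^k$ and $X=G/H_+$ with $H$ of index $p$. Since $F(X,S)=CS$ is not compact, $R(X,?)$ has no right adjoint. On the left, the collapse maps $(G\times_HP)_+\to P_+$ define a split epimorphism $\res\circ I\to\mathrm{id}$, which by adjunction factors through $\res\circ\, C$. Hence $I$ is a retract of $(I\circ\res)\circ C$. As $\ell(I)$ is finite and $\ell(C)=\ell(I)+2$, Lemma \ref{lthick} forces $\ell(I\circ\res)\leq\ell(I)$. So $\ell(X\wedge?)$ is exactly $3$ for $k=1$ and exactly $2$ for $k\geq2$.

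\subsection{Change of universe}
The functor $i_\sharp$ takes orbits to orbits, so $i_*$ exists by Lemma \ref{ladj}.

For the counterexamples, let $G=\Z/2$ and $i:\R^\infty\subset\W$. By \eqref{einf}, $i_\sharp$ takes the bounded above object $\HF_2$ to one which is not bounded above. By Lemma \ref{lbdd}, it has no left adjoint. The spectrum $(i^*S)^G=S\vee BG_+$ is not finite, so $i^*S$ is not compact and $i_*$ has no right adjoint. Finally, $(G_+\wedge i^*S)^G=0$, while $(i^*G_+)^G=S$ by \eqref{esplit}. So the right projection formula fails.

\subsection{Geometric fixed points}\label{ssgeo}
Here we follow the obstruction argument of \cite[\S II.9]{lms}, as does \cite{hks}. Put $\Psi=\tE\wedge\infl(?)$; its right adjoint is $F(\tE,?)^N$.

The map $S^0\to\tE$ becomes an equivalence after smashing with $\tE$. So $\tE\wedge?$ is a smashing localization. Its category $\mathscr{L}$ of local objects has the compact generators $\tE\wedge G/K_+$. These vanish unless $K\supseteq N$, and the remaining ones are the images under $\Psi$ of the orbits of $J$. For finite based $J$-complexes $A,B$,
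\begin{align*}
[\Psi A,\Psi B]_G&=\colim_{V\subset\U}\,[S^V\wedge A,\,S^V\wedge\tE\wedge B]_G\\
&\cong\colim_{V\subset\U}\,[S^{V^N}\wedge A,\,S^{V^N}\wedge B]_J=[\Sigma^\infty A,\Sigma^\infty B]_J .
\end{align*}
The middle map is passage to $N$-fixed points. It is bijective because each cell of the source outside the $N$-fixed set has isotropy $K\nsupseteq N$, and the $K$-fixed points of the target are contractible. It is left inverse to the map induced by $\Psi$, which is therefore bijective too.

Thus $\Psi$ is a symmetric monoidal equivalence onto $\mathscr{L}$, and its inverse is its right adjoint $(?)^N|_{\mathscr{L}}$. It follows that $\Phi^N=\Psi^{-1}(\tE\wedge?)$ is symmetric monoidal and left adjoint to $\Psi$. The right projection map is the localization map of $Y\wedge\Psi X$, which is already local. This proves the positive part of Case (E).

Now let $G=N=\Z/2$. In any universe, $\Psi S=\widetilde{EG}$ is not compact. Otherwise $EG_+$ would be compact, hence a retract of a finite skeleton, and taking homotopy orbits would make $\Sigma^\infty BG_+$ finite. So $F(\tE,?)^G$ has no right adjoint. Over $\W$, Lemma \ref{lfree} and the cofibration sequence
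\[
(EG_+\wedge Y)^G\to Y^G\to\Phi^GY
\]
show that $\Phi^G$ does not preserve products, so it has no left adjoint.

\subsection{Inflation}\label{ssinf}
Inflation takes orbits to orbits, so $(?)^N$ preserves colimits.

Suppose $\U=\U^N$. By (iii), $Y^N\to\Phi^NY$ is an equivalence on orbits, hence always. Subsection \ref{ssgeo} now gives the chain of $5$ adjoints, with dualizing object $\Psi S=\tE$. The projection formulas can be checked on orbits. There they are the identities $(A\wedge B)/N=A\wedge(B/N)$ and $A\wedge B^N=(A\wedge B)^N$ for an $N$-trivial space $A$. For $G=N=\Z/2$, the chain stops on the left by Lemma \ref{lorb}, and on the right by Subsection \ref{ssgeo}.

For general $\U$, the fixed point functor is $i^*$ followed by the fixed point functor over $\U^N$, so its right adjoint is $i_*(\tE\wedge\infl(?))$. For $G=N=\Z/2$ over $\W$, formula \eqref{einf} shows that $\infl\HF_2$ is not bounded above and that $S^G$ is not compact. So this chain stops at both ends.

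The right projection formula always holds for dualizable $x$ \cite[\S 3]{fhm}, and both of its sides preserve colimits in $x$. If $\U^N$ is complete, the orbits of $J$ are dualizable, so the formula holds for all $x$.

To see that it can fail, let $G=\Z/4$, $N=\Z/2$, $\U=\W$, $x=J_+$ and $y=S$. Since $\W^N$ is the trivial universe, $(J_+\wedge S^N)^J=0$. The $J$-fixed points of the other side are $(\Sigma^\infty G/N_+)^G$, which by \eqref{esplit} is $\Sigma^\infty BN_+\neq0$. This completes the proof of Theorem \ref{trest}.

\section{Appendix}

This section serves only the counterexamples. Where \cite{hks} computes Tate cohomology of $K$-theory, an elementary boundedness test suffices. Call $Y$ {\em bounded above} if, for each $K$, we have $\pi_n(Y^K)=0$ for all large $n$. We write $\HF_p$ for the mod $p$ Eilenberg--Mac\,Lane spectrum.

\begin{lemma}\label{lbdd}
An exact functor which preserves products and coproducts preserves bounded above objects.
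\end{lemma}

\begin{proof}
On the homotopy groups of $K$-fixed points, the map
\[
\bigvee_{n\geq0}\Sigma^{-n}Y\to\prod_{n\geq0}\Sigma^{-n}Y
\]
is $\bigoplus_n\pi_{j+n}(Y^K)\to\prod_n\pi_{j+n}(Y^K)$. So it is an equivalence exactly when $Y$ is bounded above.
\end{proof}

\begin{lemma}\label{lorb}
Let $L$ be a non-trivial cyclic $p$-group. Over the trivial universe, neither $?/L$ nor its composite with an inflation preserves products.
\end{lemma}

\begin{proof}
The fixed point spectra of $EL_+\wedge\HF_p$ are $\HF_p$ and $0$. Its orbit spectrum $BL_+\wedge\HF_p$ has homotopy in every non-negative degree. Apply Lemma \ref{lbdd}.
\end{proof}

For non-trivial universes we use the tom Dieck splitting, in the form proved by Lewis \cite{lewis}. For a finite group $G$, any universe and a based $G$-CW complex $B$, it says that
\[
(\Sigma^\infty B)^G\simeq\bigvee_{(K)}\Sigma^\infty (B^K)_{hW_GK},
\]
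where $(K)$ runs over the conjugacy classes of stabilizers of points of the universe, and $W_GK$ is the Weyl group.

Let $G$ be $\Z/2$ or $\Z/4$, and let $\W=\R^\infty\oplus\mathbb{C}^\infty$, where a generator acts on $\mathbb{C}$ by a primitive $|G|$-th root of unity. This universe is complete for $\Z/2$. Its only stabilizers are $G$ and $\{e\}$, so over $\W$,
\begin{equation}\label{esplit}
(\Sigma^\infty B)^G\simeq\Sigma^\infty(B^G\vee B_{hG}).
\end{equation}
A colimit-preserving endofunctor of spectra is smashing with its value on $S$. Hence, for any spectrum $Z$,
\begin{equation}\label{einf}
(\infl Z)^G\simeq Z\wedge(S\vee BG_+).
\end{equation}

\begin{lemma}\label{lfree}
Let $G=\Z/2$ and $T=EG$, or let $G=\Z/4$ and $T=G/(\Z/2)$. Over $\W$, the functor $\Lambda Y=(T_+\wedge Y)^G$ does not preserve products.
\end{lemma}

\begin{proof}
In both cases $T^G=\emptyset$ and $T_{hG}\simeq B\Z/2$. By \eqref{esplit}, $\Lambda(\widetilde{EG}\wedge?)$ vanishes on orbits, hence always. So $\Lambda\simeq\Lambda(EG_+\wedge?)$, and $\Lambda$ inverts the maps which are non-equivariant equivalences. One such map is $\HF_2\to Y=F(EG_+,\HF_2)$. The spectra $Y^K=F(BK_+,\HF_2)$ have no homotopy in positive degrees. But
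\[
\Lambda Y\simeq\Lambda\HF_2\simeq\HF_2\wedge\Lambda S\simeq\HF_2\wedge B\Z/2_+
\]
is not bounded above. Apply Lemma \ref{lbdd}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh} Q. Bai, P. J. Haine: Localizing invariants of constructible sheaves, arXiv:2512.12810.

\bibitem{bds} P. Balmer, I. Dell'Ambrogio, B. Sanders: Grothendieck--Neeman duality and the Wirthm\"uller isomorphism, {\em Compos. Math.} 152 (2016), 1740--1776.

\bibitem{fhm} H. Fausk, P. Hu, J. P. May: Isomorphisms between left and right adjoints, {\em Theory Appl. Categ.} 11 (2003), 107--131.

\bibitem{hks} P. Hu, I. Kriz, P. Somberg: On some adjunctions in equivariant stable homotopy theory, {\em Algebr. Geom. Topol.} 18 (2018), 2419--2442. We refer to the version arXiv:1802.08998.

\bibitem{illman} S. Illman: The equivariant triangulation theorem for actions of compact Lie groups, {\em Math. Ann.} 262 (1983), 487--501.

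\bibitem{lewis} L. G. Lewis, Jr.: Splitting theorems for certain equivariant spectra, {\em Mem. Amer. Math. Soc.} 144 (2000), no. 686.

\bibitem{lms} L. G. Lewis, Jr., J. P. May, M. Steinberger: {\em Equivariant stable homotopy theory}, with contributions by J. E. McClure, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{luck} W. L\"uck: {\em Transformation groups and algebraic $K$-theory}, Lecture Notes in Math. 1408, Springer, 1989.

\bibitem{htt} J. Lurie: {\em Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{ha} J. Lurie: {\em Higher algebra}, 2017.

\bibitem{mm} M. A. Mandell, J. P. May: Equivariant orthogonal spectra and $S$-modules, {\em Mem. Amer. Math. Soc.} 159 (2002), no. 755.

\bibitem{neeman} A. Neeman: The Grothendieck duality theorem via Bousfield's techniques and Brown representability, {\em J. Amer. Math. Soc.} 9 (1996), 205--236.

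\end{thebibliography}

\end{document}
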